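\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dsquare}{\mathop{\square}\displaylimits}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{A Short Proof of the Two-Agent Reduction\\ under Mixed Risk Attitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghossoub, Ren and Wang showed that a market of risk-averse and risk-seeking agents with distortion risk measures can be replaced by two representative agents. They also showed that, under strict risk attitudes, optimal shares are comonotonic in the first group and counter-monotonic in the second. We give a short and self-contained proof of this theorem. One rearrangement inequality supplies the lower bounds for both groups, and its equality case supplies both dependence structures. The proof uses no improvement theorem, convex order or randomization. As a result, the assumption of a uniform random variable independent of the aggregate loss can be dropped.
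\end{abstract}

\section{Introduction}

Risk-averse agents divide a loss into layers, whereas risk-seeking agents bet on who pays all of it. The reduction theorem of \citet[Theorem 1]{GRW} says that both patterns survive when the two types share a nonnegative loss in one market. Moreover, each group acts as a single agent, whose distortion function is the minimum of the concave distortions or the inf-convolution of the convex ones.

The existing proof rests on several earlier results. The dependence structures come from the comonotonic improvement theorem of \citet{LM} and the counter-monotonic improvement theorem of \citet{LLWW}. The value of the risk-seeking group comes from \citet[Theorem 3]{GRWhet}, which is proved through three lemmas and requires a uniform random variable independent of the loss of that group. Because this loss is chosen in the optimization, each allocation is first replaced by a copy built from conditional quantiles. A law-invariance result of \citet{LWW} justifies the replacement. Independent randomization is also used for risk-seeking agents in the recent study of Pareto frontiers by \citet{GRWpar}.

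We prove the theorem without any of these results. The improvement theorems make every agent better off, but the reduction theorem concerns only the \emph{sum} of the risk values, and for the sum a linear argument suffices. Write the risk value of each risk-seeking agent as $\E[D_jX_j]$, where $D_j$ is a supporting density at the current share $X_j$. In each state, give the whole loss of the group to an agent with the smallest $D_j$. This does not increase the sum, and it needs no lottery. The same supporting densities handle the risk-averse group.

Several ingredients are familiar. Lemma~\ref{lem:linear} is a form of the Hardy--Littlewood inequality, or bathtub principle \citep[Theorem 1.14]{LL}, and it underlies the dual representation of Choquet integrals \citep{Sch,CD}. For risk-averse agents, the layer allocation is standard \citep[Proposition 5]{ELW}, and \citet{Che} characterized comonotonicity through distortion risk measures. Lemma~\ref{lem:nested} is an exchange argument of the kind used in separable convex resource allocation \citep{IK}; compare Lemma 2 of \citet{GRWhet}. A discretization along nested optimal splits appears in the proof of Theorem 4 of \citet{GRW}. We prove all that we use of these. Our contribution is the smallest-density argument with its equality case, and the observation that, together with discretization, it makes randomization unnecessary.

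Section~\ref{sec:2} fixes the notation, and Section~\ref{sec:3} states and proves the reduction theorem. For completeness, Section~\ref{sec:4} condenses the proof of the finiteness criterion for signed allocations from the same paper. Section~\ref{sec:5} contains closing remarks.

\section{Problem formulation}\label{sec:2}

We work on an atomless probability space $(\Omega,\mathcal F,\p)$. Relations between random variables or events hold almost surely, and ``increasing'' and ``decreasing'' are non-strict. Let $L^+$ be the set of nonnegative real-valued random variables, and write $S_W(t)=\p(W>t)$ and $[n]=\{1,\dots,n\}$. We use two standard properties of atomless spaces. First, an event can be partitioned into finitely many events with any prescribed probabilities of the correct sum. Second, every random variable is a decreasing function of some random variable that is uniform on $(0,1)$; see \citet[Lemma A.32]{FS}.

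For an increasing function $h:[0,1]\to[0,\infty)$ with $h(0)=0$, set
\[
\rho_h(W)=\int_0^\infty h(S_W(t))\dd t\in[0,\infty],\qquad W\in L^+.
\]
Let $\mathcal G$ be the set of such functions that are continuous. We do not require $h(1)=1$. An agent using $\rho_h$ is risk averse if $h$ is concave and risk seeking if $h$ is convex. If $h\in\mathcal G$ is concave or convex, then its right derivative $h'$ is finite, nonnegative and monotone on $(0,1)$, and $h(p)=\int_0^p h'(v)\dd v$.

Let $\A_n(X)$ be the set of allocations of $X\in L^+$, that is, vectors in $(L^+)^n$ with sum $X$. Define
\[
\dsquare_{i=1}^n\rho_{h_i}(X)=\inf\Big\{\sum_{i=1}^n\rho_{h_i}(X_i):(X_1,\dots,X_n)\in\A_n(X)\Big\}.
\]
An allocation is \emph{optimal} if it attains this infimum and the infimum is finite. Finiteness is automatic for bounded $X$, and also in \citet{GRW}, where risk measures are real-valued.

Similarly, a \emph{split} of $p\in[0,1]$ is a vector $x\in[0,1]^n$ with sum $p$, and $\dsquare_{i=1}^n h_i(p)$ is the infimum of $\sum_i h_i(x_i)$ over all splits of $p$. For $h_i\in\mathcal G$, an optimal split exists by compactness. The function $\dsquare_{i=1}^n h_i$ vanishes at $0$, and it is increasing because splits can be scaled down.

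A random vector is comonotonic (resp.\ counter-monotonic) if, for all $i\ne j$, the product $(X_i(\omega)-X_i(\omega'))(X_j(\omega)-X_j(\omega'))$ is nonnegative (resp.\ nonpositive) for all $\omega,\omega'$ outside a null set. Decreasing functions of one random variable are comonotonic. Nonnegative random variables with $X_iX_j=0$ for all $i\neq j$ are counter-monotonic, since the product then equals $-X_i(\omega)X_j(\omega')-X_i(\omega')X_j(\omega)$.

\section{Problem reduction}\label{sec:3}

The following statement contains Theorem 1 of \citet{GRW}, where it is further assumed that $h_i(1)=1$ for all $i$ and that some uniform random variable is independent of $X$.

\begin{theorem}\label{thm:main}
Let $1\le m<n$, let $h_1,\dots,h_m\in\mathcal G$ be concave, and let $h_{m+1},\dots,h_n\in\mathcal G$ be convex. Put $g_1=\min_{i\in[m]}h_i$ and $g_2=\dsquare_{j=m+1}^n h_j$. For every $X\in L^+$, the following hold.
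\begin{itemize}
\item[(i)] Suppose that the concavity and convexity are strict. In every optimal allocation $(X_1^*,\dots,X_n^*)$ of $X$, the shares $X_1^*,\dots,X_m^*$ are comonotonic and the shares $X_{m+1}^*,\dots,X_n^*$ are counter-monotonic.
\item[(ii)] $\dsquare_{i=1}^n\rho_{h_i}(X)=\rho_{g_1}\dsquare\rho_{g_2}(X)$.
\end{itemize}
\end{theorem}

We treat each group on its own in Propositions~\ref{prop:averse} and~\ref{prop:seeking}, which also cover the cases $m=n$ and $m=0$. Both rely on one inequality.

\begin{lemma}\label{lem:linear}
Let $h\in\mathcal G$ be concave or convex, let $V$ be uniform on $(0,1)$, and let $W\in L^+$. Then
\[
\E[h'(V)W]\le\rho_h(W)\ \text{ if $h$ is concave},\qquad
\E[h'(V)W]\ge\rho_h(W)\ \text{ if $h$ is convex}.
\]
Equality holds if $W$ is a decreasing function of $V$. The converse holds if $h$ is strictly concave or strictly convex and $\rho_h(W)<\infty$.
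\end{lemma}

\begin{proof}
We have $\E[h'(V)\id_{\{V<p\}}]=h(p)$. Hence, for an event $B$ of probability $p\in(0,1)$,
\[
\E[h'(V)\id_B]-h(p)=\E\big[(h'(V)-h'(p))(\id_B-\id_{\{V<p\}})\big].
\]
The integrand on the right is nonpositive for concave $h$ and nonnegative for convex $h$. It vanishes if $B=\{V<p\}$, and in the strict cases only then. For $p\in\{0,1\}$, we always have $B=\{V<p\}$ and the left side is zero. Taking $B=\{W>t\}$ and integrating over $t\ge0$ gives both inequalities.

If $W$ is a decreasing function of $V$, then $\{W>t\}=\{V<S_W(t)\}$ for every $t$, so equality holds. In the strict cases, equality with a finite value forces this identity of events for almost every $t$. By Fubini's theorem, $W=\int_0^\infty\id_{\{V<S_W(t)\}}\dd t$, which is a decreasing function of $V$.
\end{proof}

\subsection{Risk-averse agents}

\begin{proposition}\label{prop:averse}
Let $h_1,\dots,h_k\in\mathcal G$ be concave and $g=\min_{i\in[k]}h_i$. Then $\dsquare_{i=1}^k\rho_{h_i}(Y)=\rho_g(Y)$ for all $Y\in L^+$. If each $h_i$ is strictly concave, then every optimal allocation of $Y$ is comonotonic.
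\end{proposition}

\begin{proof}
Write $Y$ as a decreasing function of a uniform $V$. Since $g\in\mathcal G$ is concave, Lemma~\ref{lem:linear} gives, for any $(X_1,\dots,X_k)\in\A_k(Y)$,
\begin{equation}\label{eq:averse}
\sum_i\rho_{h_i}(X_i)\ge\sum_i\rho_g(X_i)\ge\sum_i\E[g'(V)X_i]=\E[g'(V)Y]=\rho_g(Y).
\end{equation}
To attain this bound, partition $[0,\infty)$ into Borel sets $T_1,\dots,T_k$ with $h_i\circ S_Y=g\circ S_Y$ on $T_i$, and put $Y_i=\int_{T_i}\id_{\{Y>t\}}\dd t$. These shares add up to $Y$. Both $Y_i$ and $\id_{\{Y>t\}}$ are decreasing functions of $V$, so
\[
\sum_i\rho_{h_i}(Y_i)=\sum_i\E[h_i'(V)Y_i]=\sum_i\int_{T_i}h_i(S_Y(t))\dd t=\rho_g(Y).
\]
An optimal allocation therefore gives equality throughout \eqref{eq:averse}. If the finitely many $h_i$ are strictly concave, then so is $g$, and Lemma~\ref{lem:linear} shows that each $X_i$ is a decreasing function of $V$.
\end{proof}

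\subsection{Risk-seeking agents}

In this subsection, $h_1,\dots,h_k\in\mathcal G$ are convex and $g=\dsquare_{j=1}^k h_j$. We first show that optimal splits can be nested. Inequalities and minima ($\wedge$) of vectors are taken coordinatewise.

\begin{lemma}\label{lem:nested}
If $x$ is an optimal split of $p$ and $0\le q\le p$, then $q$ has an optimal split $z\le x$.
\end{lemma}

\begin{proof}
Let $y$ be an optimal split of $q$. The coordinates of $x\wedge y$ sum to at most $q$, so there is a split $z$ of $q$ with $x\wedge y\le z\le x$. Each $z_j$ lies between $x_j$ and $y_j$. Thus $w=x+y-z$ is a split of $p$, and convexity gives $h_j(w_j)+h_j(z_j)\le h_j(x_j)+h_j(y_j)$. Summing over $j$ and using $\sum_jh_j(w_j)\ge g(p)$, we get $\sum_jh_j(z_j)\le g(q)$.
\end{proof}

\begin{proposition}\label{prop:seeking}
We have $\dsquare_{j=1}^k\rho_{h_j}(Z)=\rho_g(Z)$ for all $Z\in L^+$. If each $h_j$ is strictly convex, then every optimal allocation $(X_1,\dots,X_k)$ of $Z$ satisfies $X_iX_j=0$ for $i\ne j$.
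\end{proposition}

\begin{proof}
\emph{Lower bound.} Let $(X_1,\dots,X_k)\in\A_k(Z)$. Write $X_j$ as a decreasing function of a uniform $V_j$, and put $D_j=h_j'(V_j)$ and $D=\min_jD_j$. Let $A_1,\dots,A_k$ be any measurable partition of $\Omega$ with $D_j=D$ on $A_j$. By Lemma~\ref{lem:linear},
\begin{equation}\label{eq:seeking}
\sum_j\rho_{h_j}(X_j)=\sum_j\E[D_jX_j]\ge\E[DZ]=\sum_j\E[D_jZ\id_{A_j}]\ge\sum_j\rho_{h_j}(Z\id_{A_j}).
\end{equation}
For each $t\ge0$, the numbers $\p(Z\id_{A_j}>t)$ form a split of $S_Z(t)$. Hence the last sum is at least $\rho_g(Z)$.

\emph{Upper bound.} Fix $\varepsilon>0$. By Lemma~\ref{lem:nested}, there are optimal splits $x^r$ of $S_Z(r\varepsilon)$, $r=0,1,\dots$, with $x^0\ge x^1\ge\cdots$. They tend to $0$, since $S_Z(r\varepsilon)\to0$. Partition each event $\{r\varepsilon<Z\le(r+1)\varepsilon\}$ into $k$ parts, the $j$th having probability $x_j^r-x_j^{r+1}$. Let $Z_j=Z$ on the union of the $j$th parts, and $Z_j=0$ elsewhere. Then $(Z_1,\dots,Z_k)\in\A_k(Z)$ and $\p(Z_j>r\varepsilon)=x_j^r$. Comparing integrals of decreasing functions with their Riemann sums gives
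\[
\sum_j\rho_{h_j}(Z_j)\le\varepsilon\sum_{r\ge0}\sum_jh_j(x_j^r)=\varepsilon\sum_{r\ge0}g(S_Z(r\varepsilon))\le\varepsilon g(1)+\rho_g(Z).
\]
Letting $\varepsilon\downarrow0$ proves the formula.

\emph{Strict case.} Let $(X_1,\dots,X_k)$ be optimal. Since $(Z\id_{A_1},\dots,Z\id_{A_k})$ is also an allocation, both inequalities in \eqref{eq:seeking} are equalities of finite numbers, for every partition as above. The first equality gives $D_j=D$ on $\{X_j>0\}$. By Lemma~\ref{lem:linear}, the second shows that each $Z\id_{A_j}$ is a decreasing function of $V_j$.

Suppose that $B=\{X_iX_j>0\}$ has positive probability for some $i\ne j$. As $V_i$ has a continuous distribution, there is $c$ such that both $B\cap\{V_i\le c\}$ and $B\cap\{V_i>c\}$ have positive probability. Since $D_i=D_j=D$ on $B$, we may choose the partition so that the first event lies in $A_j$ and the second in $A_i$. Then $Z\id_{A_i}$ is zero on the first event and positive on the second. So it is not a decreasing function of $V_i$, a contradiction.
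\end{proof}

\subsection{The mixed market}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An allocation of $X$ amounts to a choice of group totals $(Y,Z)\in\A_2(X)$, an allocation of $Y$ among the first $m$ agents, and an allocation of $Z$ among the others.

(i) In an optimal allocation, each group shares its own total optimally, since otherwise that group could lower the sum. Apply the second assertions of Propositions~\ref{prop:averse} and~\ref{prop:seeking}.

(ii) For fixed $(Y,Z)$, the infimum over the two inner allocations is $\rho_{g_1}(Y)+\rho_{g_2}(Z)$, by the first assertions of these propositions. Take the infimum over $(Y,Z)$.
\end{proof}

Since the distortions need not be normalized, Theorem~\ref{thm:main} also applies to weighted sums $\sum_i\lambda_i\rho_{h_i}(X_i)$ with $\lambda_i>0$: replace $h_i$ by $\lambda_ih_i$. Independent randomization has no effect on the value for the risk-seeking group, but without it the value may not be attained. This explains the $\varepsilon$ in the proof of Proposition~\ref{prop:seeking}.

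\begin{example}
Take $\Omega=(0,1)$ with Lebesgue measure, $Z(\omega)=1-\omega$, and two agents with $h_1(p)=h_2(p)=p^2$. The only optimal split of $p$ is $(p/2,p/2)$. By Proposition~\ref{prop:seeking}, an optimal allocation would have the form $(Z\id_A,Z\id_{A^c})$ and the value $\rho_g(Z)$. This requires $\p(A\cap(0,p))=p/2$ for almost every $p\in(0,1)$, and hence for all such $p$. Differentiation gives $\id_A=1/2$ almost everywhere, which is impossible.
\end{example}

\section{Allocations in the whole space}\label{sec:4}

Theorem 2 of \citet{GRW} concerns two agents whose shares may be negative. Its original proof is already elementary. We only condense it into one identity, and claim no new idea.

In this section, shares range over $L^\infty$, and $h_1,h_2$ are arbitrary increasing functions on $[0,1]$ with $h_i(0)=0$ and $h_i(1)=1$. The risk measures are $\rho_{h_i}(W)=\int_{\mathbb R}(h_i(S_W(t))-\id_{\{t<0\}})\dd t$. They are monotone and satisfy $\rho_{h_i}(W+c)=\rho_{h_i}(W)+c$ for $c\in\mathbb R$. Write $R(X)=\inf_{Y\in L^\infty}\{\rho_{h_1}(Y)+\rho_{h_2}(X-Y)\}$.

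\begin{theorem}\label{thm:whole}
The following are equivalent: (i) $h_1\dsquare h_2(1)=1$, that is, $h_1(p)\ge1-h_2(1-p)$ for all $p\in[0,1]$; (ii) $R(c)=c$ for all $c\in\mathbb R$; (iii) $R(X)>-\infty$ for all $X\in L^\infty$; (iv) $R(X)>-\infty$ for some $X\in L^\infty$.
\end{theorem}

\begin{proof}
Put $\delta(p)=h_1(p)+h_2(1-p)-1$. Then $\delta(0)=\delta(1)=0$, and (i) says that $\delta\ge0$. Since $S_{-Y}(-t)=1-S_Y(t)$ for all but countably many $t$,
\[
\rho_{h_1}(Y)+\rho_{h_2}(-Y)=\int_{\mathbb R}\delta(S_Y(t))\dd t,\qquad Y\in L^\infty.
\]
If $\delta\ge0$, then $R(0)=0$. If $\delta(p)<0$ for some $p$, then $Y=a\id_A$ with $\p(A)=p$ and $a\to\infty$ gives $R(0)=-\infty$. The two properties of $\rho_{h_2}$ noted above yield
\[
R(0)+\operatorname{ess\,inf}X\le R(X)\le R(0)+\operatorname{ess\,sup}X.
\]
Thus all four statements hold in the first case, and all four fail in the second.
\end{proof}

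\section{Conclusion}\label{sec:5}

The two-agent reduction follows from a rearrangement inequality and an exchange argument for convex functions. It holds for every nonnegative loss on an atomless space, with no boundedness, normalization or independence assumption. The argument is specific to sums of distortion risk measures. It does not reprove the improvement theorems, which compare shares agent by agent and apply to much larger classes of preferences.

\end{document}
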